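\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ba}{Bar}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

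\title[Obstructions to the Integral Derived Satake Equivalence]{Obstructions to the Integral Derived Satake Equivalence in Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a complete discrete valuation ring of mixed characteristic with algebraically closed residue field. With $\bar{\mathbb{Q}}_\ell$-coefficients, the equivariant derived category of its affine Grassmannian is the category of $\hat G$-equivariant perfect modules over $\Sym(\hg[-2])$. We prove that this description, unlike the abelian Satake equivalence, fails over $\ZZ_\ell$ and $\FF_\ell$. At every torsion prime of $G$ there is no monoidal equivalence, whichever integral form of the symmetric algebra is used. For every nontrivial $G$ and every odd $\ell$ there is no monoidal equivalence compatible with Frobenius. For $\Spin(12)$ and $\ell=2$, already the Ext algebras of the unit objects differ.
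\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Results}
Fix an algebraically closed field $k$ of characteristic $p>0$, the ring of integers $\mathcal{O}$ of a finite extension of $W(k)[1/p]$, and a connected reductive group $G$ over $\mathcal{O}$. Let $\ell\neq p$ be a prime, and let $\Lambda$ be $\ZZ_\ell$ or $\FF_\ell$. Extending the work of Zhu \cite{Zh1}, Yu \cite{Yu} identified the $L^+G$-equivariant perverse $\Lambda$-sheaves on the Witt vector affine Grassmannian $Gr_G$ with the representations of the dual group $\hat G_\Lambda$. Another proof is given in \cite{FS}.

These perverse sheaves form the heart of the derived Satake category $\Sph_{G,\Lambda}$. Over $\bar{\mathbb{Q}}_\ell$ the whole derived category is known. There is a monoidal equivalence
\begin{equation}\label{BF}
\Sph_{G,\bar{\mathbb{Q}}_\ell}\simeq \mathrm{Perf}^{\hat G}\big(\Sym(\hg[-2])\big),
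\end{equation}
due to Bezrukavnikov--Finkelberg \cite{BF} in equal characteristic and to Bando \cite{Ba1} in mixed characteristic. Frobenius acts on the right hand side by rescaling $\hg$. For a version of \eqref{BF} which includes the Galois action, see \cite{Ba2}.

We ask whether \eqref{BF} has an integral refinement, as its heart does. The algebra $\Sym(\hg)$ has several natural integral forms, for instance $\Sym(\hg_{\ZZ_\ell})$, $\Sym(\hg^*_{\ZZ_\ell})$ and the divided power algebras. We allow all of them. A \emph{graded model} is a pair $(H,S)$, where $H$ is a split connected reductive group over $\ZZ_\ell$ and $S=\bigoplus_{j\geq0}S_j$ is a commutative graded $\ZZ_\ell$-algebra with an action of $H$, such that $S_0=\ZZ_\ell$ and each $S_j$ is finite free. Let $\cP_\Lambda(H,S)$ be the category of equivariant perfect modules over $\bigoplus_j S_j[-2j]\otimes\Lambda$. All monoidal equivalences in this paper are equivalences of $\Lambda$-linear stable monoidal $\infty$-categories.

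\begin{thm}\label{A}
Suppose that $\ell$ is a torsion prime for $G$. Then $\Sph_{G,\Lambda}$ is not monoidally equivalent to $\cP_\Lambda(H,S)$ for any graded model $(H,S)$.
\end{thm}

The torsion primes are listed in \S\ref{s2}. For instance, they are $2$, $3$, $5$ for $E_8$, and the prime divisors of $n$ for $PGL_n$.

For arithmetic applications one also needs to keep track of Frobenius, and then it does not help to take $\ell$ large. Suppose that $k=\bar{\FF}_q$, and that $\mathcal{O}$ and $G$ are obtained by unramified base change from a $p$-adic field with residue field $\FF_q$ and a split group. Then $\Sph_{G,\Lambda}$ has a monoidal autoequivalence $\Fr_q^*$. For $u\in\Lambda^\times$, let $[u]$ be the autoequivalence of $\cP_\Lambda(H,S)$ induced by multiplication by $u^j$ on $S_j$.

\begin{thm}\label{B}
Suppose that $G\neq1$, and that either $\ell$ is odd or $G$ is not semisimple. Then for any graded model $(H,S)$ and any $u\in\Lambda^\times$, there is no monoidal equivalence $\Phi:\Sph_{G,\Lambda}\simeq\cP_\Lambda(H,S)$ for which the monoidal functors $\Phi\circ\Fr_q^*$ and $[u]\circ\Phi$ are isomorphic.
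\end{thm}

Finally, one may give up both the monoidal structure and Frobenius. The equivalence can still fail.

\begin{thm}\label{C}
Let $G=\Spin(8m+4)$ with $m\geq1$, and let $\ell=2$. Then no equivalence of triangulated categories $\Sph_{G,\Lambda}\simeq\cP_\Lambda(\hat G,\Sym\hg)$ sends the unit object to the unit object. In particular, none extends the abelian Satake equivalence.
\end{thm}

The three theorems hold in equal characteristic as well, with the same proofs.

The closest earlier work that we know is the following. Riche \cite{Ri} proved a modular version of \eqref{BF} under restrictions on $\ell$. It concerns the mixed derived category, which is built from parity sheaves and is graded by construction, rather than the constructible category studied here. Totaro \cite{To} showed that the mod $2$ de Rham cohomology of $B\Spin(11)$ is larger than its singular cohomology, using a Weyl group invariant studied by Benson--Wood \cite{BW}. Our proof of Theorem \ref{C} adapts his idea. The non-formality of the cochains of a cyclic group, which enters Theorem \ref{B}, is classical and goes back to the Massey products of Kraines \cite{Kr}.

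Our strategy is to study the endomorphisms of the unit object, which form an $\EE_2$-algebra. On the geometric side this is the algebra of cochains on $BK$, where $K$ is the compact form of $G$. On the spectral side it carries a grading by weight. We apply the bar construction twice. The first algebra then gives the cohomology of $\Omega K$, which lies in even degrees by Bott's theorem. For the second, the weights force the first higher cohomology groups of $H$ with coefficients in $S$ to survive. These groups must therefore vanish, and Theorem \ref{A} follows. For Theorem \ref{B} we take Hochschild homology twisted by Frobenius and map it to the cochains of a cyclic subgroup of $G(k)$.

Our results are negative, and we do not construct a substitute for \eqref{BF}. In characteristic zero, its right hand side is also the category of coherent complexes on $(\mathrm{pt}\times_{\hat G}\mathrm{pt})/\hat G$, the derived stack of local systems on the $2$-sphere (cf.\ \cite{AG}, \cite{BN}). The comparison uses the exponential map, and our theorems do not exclude an integral equivalence with this stack. We also do not decide whether a monoidal equivalence which ignores Frobenius exists at the non-torsion primes, or whether Theorem \ref{B} holds for semisimple $G$ when $\ell=2$ is not a torsion prime.

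\subsection{Organization of the paper}
In \S\ref{s2} and \S\ref{s3} we describe the endomorphisms of the unit on the two sides. In \S\ref{s4} we study bar constructions of graded algebras, and in \S\ref{s5} we prove Theorem \ref{A}. Theorem \ref{B} is proved in \S\ref{s6} and Theorem \ref{C} in \S\ref{s7}.

\subsection{Notations}
We write $\FF=\FF_\ell$. Let $T\subset G$ be a split maximal torus, with weight lattice $\mathbb{X}^\bullet$, coweight lattice $\mathbb{X}_\bullet$ and Weyl group $W$. The special fibre of $G$ is $\bar G$, and $K$ is the compact connected Lie group with the same root datum.

Complexes are graded cohomologically, and their tensor products are derived. We write $D^{\leq n}$ and $D^{\geq n}$ for the complexes with cohomology in degrees $\leq n$ and $\geq n$. For $\EE_n$-algebras we follow \cite{Lu}. In particular, an $\EE_2$-algebra is an $\EE_1$-algebra in $\EE_1$-algebras \cite[Theorem 5.1.2.2]{Lu}. The endomorphisms of the unit of a $\Lambda$-linear stable monoidal $\infty$-category form an $\EE_2$-algebra over $\Lambda$, functorially for monoidal functors and their isomorphisms. If the category is symmetric monoidal, this structure underlies the natural $\EE_\infty$-structure.

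\section{The Derived Satake Category}\label{s2}

In this section we collect the facts about the geometric side that will be needed.

Let $\Sph_{G,\Lambda}$ be the $\infty$-category of constructible $\Lambda$-complexes with bounded support on $L^+G\backslash LG/L^+G$, with the convolution product. We refer to \cite{Ba1} and \cite{Zh2} for its construction as a monoidal $\infty$-category. Its unit is $\mathrm{IC}_0$. Put
$$
\cA_\Lambda:=R\Gamma(B\bar G,\Lambda).
$$
This is an $\EE_\infty$-algebra, and $\cA_{\ZZ_\ell}\otimes\FF\simeq\cA_\FF$.

\begin{lemma}\label{unit}
There is an equivalence of $\EE_2$-algebras $\End(\mathrm{IC}_0)\simeq\cA_\Lambda$. In the setting of Theorem \ref{B}, it carries the action of $\Fr_q^*$ to the pullback along the $q$-Frobenius endomorphism of $\bar G$.
\end{lemma}

\begin{proof}
The base point of $Gr_G$ defines a closed embedding $i:BL^+G\to L^+G\backslash LG/L^+G$. It is the unit section of the Hecke groupoid and it commutes with Frobenius. So $i_*$ is fully faithful, commutes with Frobenius, and is monoidal for the tensor product on its source. It follows that $\End(\mathrm{IC}_0)\simeq R\Gamma(BL^+G,\Lambda)$. The group $L^+G$ is an extension of the perfection of $\bar G$ by a connected pro-unipotent group. Hence the pullback $\cA_\Lambda\to R\Gamma(BL^+G,\Lambda)$ is an equivalence.
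\end{proof}

The comparison theorem for classifying spaces of split reductive groups \cite[\S8]{Fr} gives an equivalence of $\EE_\infty$-algebras
\begin{equation}\label{comp}
\cA_\Lambda\simeq C^*(BK,\Lambda).
\end{equation}

A prime $\ell$ is a \emph{torsion prime} for $G$ if $\rH^*(BK,\ZZ)$ has $\ell$-torsion. By Borel \cite{Bo2}, this happens exactly in the following cases:
\begin{itemize}
\item[(1)] $\pi_1(K)$ has $\ell$-torsion;
\item[(2)] $\ell=2$, and $G$ has a factor of type $B_n$ ($n\geq3$), $D_n$ ($n\geq4$), $G_2$, $F_4$ or $E_n$;
\item[(3)] $\ell=3$, and $G$ has a factor of type $F_4$ or $E_n$;
\item[(4)] $\ell=5$, and $G$ has a factor of type $E_8$.
\end{itemize}
If $\ell$ is not a torsion prime, then by \cite{Bo1}, \cite{Bo2} the ring $\rH^*(BK,\FF)$ is polynomial on generators of even degree, and restriction to the torus gives
\begin{equation}\label{inv}
\rH^*(\cA_{\ZZ_\ell})\cong\Sym(\mathbb{X}^\bullet\otimes\ZZ_\ell)^W,
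\end{equation}
with $\mathbb{X}^\bullet$ in degree $2$.

\section{Graded Models}\label{s3}

We now turn to the spectral side, and reduce the first two theorems to statements about $\EE_2$-algebras over $\FF$.

Let $(H,S)$ be a graded model. The algebra $\bigoplus_jS_j[-2j]\otimes\Lambda$, with zero differential, is a commutative algebra in the derived $\infty$-category of representations of $H_\Lambda$. By definition, $\cP_\Lambda(H,S)$ is the thick subcategory of its module category generated by the free modules on representations that are finite free over $\Lambda$. It is symmetric monoidal, and the endomorphism algebra of its unit is
$$
\cB_\Lambda=\bigoplus_{j\geq0}R\Gamma(H_\Lambda,S_j\otimes\Lambda)[-2j].
$$
Here $R\Gamma(H_\Lambda,-)$ is algebraic group cohomology. We call the $j$-th summand the part of \emph{weight} $j$. This makes $\cB_\Lambda$ a graded $\EE_\infty$-algebra.

We use three standard facts, for which see \cite[I.4, II.4, II.B]{Ja}. Let $M$ be a representation of $H$ which is finite free over $\ZZ_\ell$.
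\begin{itemize}
\item[(1)] $R\Gamma(H,M)\otimes\FF\simeq R\Gamma(H_\FF,M/\ell M)$.
\item[(2)] The group $\rH^i(H,M)$ is finite for $i>0$.
\item[(3)] $R\Gamma(H,\ZZ_\ell)=\ZZ_\ell$.
\end{itemize}

\begin{lemma}\label{odd}
If $\rH^i(H_\FF,M/\ell M)$ vanishes for all odd $i$, then it vanishes for all $i>0$.
\end{lemma}

\begin{proof}
Suppose that $\rH^i(H,M)\neq0$ for some $i>0$. This is a finite $\ell$-group, so multiplication by $\ell$ on it has nonzero kernel and nonzero cokernel. By (1), the cohomology of $M/\ell M$ is then nonzero in degrees $i-1$ and $i$, one of which is odd. Thus $\rH^i(H,M)=0$ for all $i>0$, and we conclude by (1).
\end{proof}

From now on we write $\cA=\cA_\FF$ and $\cB=\cB_\FF$. We have $\cB_0=\FF$ and $\cB_j\in D^{\geq2j}$.

\begin{lemma}\label{red}
A monoidal equivalence $\Phi:\Sph_{G,\Lambda}\simeq\cP_\Lambda(H,S)$ induces an equivalence of $\EE_2$-algebras $\cA\simeq\cB$. If moreover $\Phi\circ\Fr_q^*\simeq[u]\circ\Phi$ as monoidal functors, then $(\Fr_q^*)^{\ell-1}$ is homotopic to the identity as an $\EE_2$-automorphism of $\cA$.
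\end{lemma}

\begin{proof}
Take endomorphisms of the units, use Lemma \ref{unit}, and tensor over $\Lambda$ with $\FF$. For the second claim, note that $u^{\ell-1}\equiv1$ modulo $\ell$, so the automorphism of $S\otimes\FF$ which defines $[u]^{\ell-1}$ is the identity.
\end{proof}

\section{Weights and the Bar Construction}\label{s4}

In this section we compute a part of the double bar construction of $\cB$. We also show that the choice of an augmentation plays no role. All algebras are over $\FF$.

A graded $\EE_n$-algebra $C=\bigoplus_{j\geq0}C_j$ is \emph{connected} if $C_0=\FF$. It is then augmented by the projection to $C_0$. For an augmented $\EE_1$-algebra $C$, put $\Ba(C)=\FF\otimes_C\FF$. This functor is symmetric monoidal, so it takes augmented $\EE_2$-algebras to augmented $\EE_1$-algebras, and we may form $\Ba^2(C)=\Ba(\Ba(C))$. It preserves connected graded algebras and commutes with forgetting the grading.

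If $C$ is connected and $j\geq1$, the skeleta of the bar complex give a finite increasing filtration of $\Ba(C)_j$, with graded pieces
\begin{equation}\label{pieces}
\bigoplus_{\substack{j_1+\dots+j_m=j\\ j_1,\dots,j_m\geq1}}(C_{j_1}\otimes\dots\otimes C_{j_m})[m],\qquad 1\leq m\leq j.
\end{equation}
Its first step is a map $C_j[1]\to\Ba(C)_j$.

\begin{lemma}\label{bar}
Let $C$ be a connected graded $\EE_1$-algebra, and let $e\geq0$ and $j\geq1$. Assume that $C_i\in D^{\leq2i-e}$ for $0<i<j$. Then
\begin{itemize}
\item[(1)] $\Ba(C)_i\in D^{\leq2i-e-1}$ for $0<i<j$;
\item[(2)] the map $\rH^{d+1}(C_j)\to\rH^d(\Ba(C)_j)$ is bijective for $d\geq2j-2e$.
\end{itemize}
\end{lemma}

\begin{proof}
A term of \eqref{pieces} of total weight $i$, with $m$ factors all of weight less than $j$, lies in $D^{\leq2i-m(e+1)}$. This gives (1). In total weight $j$ the bound applies to every term with $m\geq2$. So the cone of $C_j[1]\to\Ba(C)_j$ lies in $D^{\leq2j-2e-2}$, which gives (2).
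\end{proof}

\begin{proposition}\label{survive}
Let $j\geq1$. Assume that $\rH^n(H_\FF,S_i\otimes\FF)=0$ for all $n>0$ and $i<j$. Then for every $n>0$,
$$
\rH^n(H_\FF,S_j\otimes\FF)\cong\rH^{2j+n-2}\big(\Ba^2(\cB)_j\big).
$$
\end{proposition}

\begin{proof}
The assumption says that Lemma \ref{bar} applies to $\cB$ with $e=0$. By its part (1), it then applies to $\Ba(\cB)$ with $e=1$. For $n\geq1$, the two instances of part (2) give
$$
\rH^{2j+n}(\cB_j)\cong\rH^{2j+n-1}(\Ba(\cB)_j)\cong\rH^{2j+n-2}(\Ba^2(\cB)_j).
$$
The first group is $\rH^n(H_\FF,S_j\otimes\FF)$.
\end{proof}

For an augmented $\EE_2$-algebra $C$, let $I(C)$ be its complex of derived indecomposables. The functor $I$ is left adjoint to the trivial square-zero extension. Thus it preserves colimits and sends the free algebra $\mathrm{Free}(N)$ to $N$. By a theorem of Basterra--Mandell \cite{BM},
\begin{equation}\label{BM}
\Ba^2(C)\simeq\FF\oplus I(C)[2].
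\end{equation}

\begin{lemma}\label{aug}
Any two maps of ungraded $\EE_2$-algebras $\cB\to\FF$ are homotopic.
\end{lemma}

\begin{proof}
We build $\cB$ by attaching cells, one weight at a time. Let $\cB^{(0)}=\FF$. Given a graded map $\cB^{(j-1)}\to\cB$ which is an equivalence in weights less than $j$, let $N_j$ be the fibre of $\cB^{(j-1)}_j\to\cB_j$, placed in weight $j$. Let $\cB^{(j)}$ be the pushout of graded $\EE_2$-algebras
$$
\cB^{(j-1)}\longleftarrow\mathrm{Free}(N_j)\longrightarrow\FF.
$$
The pushout does not change the weights less than $j$, and in weight $j$ it is the cone of $N_j\to\cB^{(j-1)}_j$. So the induced map $\cB^{(j)}\to\cB$ is an equivalence in weights at most $j$. Hence $\cB=\varinjlim\cB^{(j)}$ and $I(\cB)\simeq\bigoplus_jN_j[1]$. Forgetting the grading preserves free algebras and colimits, so these descriptions also hold for the ungraded algebra.

Since $\cB_j\in D^{\geq2j}$, the filtration \eqref{pieces} shows that $\Ba(\cB)_j\in D^{\geq j}$, and then that $\Ba^2(\cB)_j\in D^{\geq0}$. By \eqref{BM} we get $N_j\in D^{\geq3}$. Therefore the space $\Map(N_j,\FF)$ is $2$-connected.

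Let $X_j$ be the space of ungraded $\EE_2$-maps $\cB^{(j)}\to\FF$. Then $X_0$ is a point, and $X_j$ is the homotopy fibre of a map $X_{j-1}\to\Map(N_j,\FF)$. By induction every $X_j$ is simply connected. The Milnor sequence now shows that $\varprojlim X_j$ is connected.
\end{proof}

\section{The Obstruction at Torsion Primes}\label{s5}

We compare the computation of \S\ref{s4} with the topology of the loop group. The algebra $\cA$ is augmented by the base point of $BK$.

\begin{lemma}\label{even}
The cohomology of $\Ba^2(\cA)$ lies in even degrees.
\end{lemma}

\begin{proof}
We use the Eilenberg--Moore theorem in the form proved by Dwyer \cite{Dw}. If $X$ is a connected pointed space of finite type and $\pi_1(X)$ is a finite $\ell$-group, then the natural map $\Ba(C^*(X,\FF))\to C^*(\Omega X,\FF)$ is an equivalence. Indeed, the hypothesis of \cite{Dw} is that $\pi_1(X)$ acts nilpotently on the homology of the fibre, and a finite $\ell$-group acts nilpotently on every $\FF$-vector space.

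As $BK$ is simply connected, this theorem and \eqref{comp} give an equivalence of augmented $\EE_\infty$-algebras $\Ba(\cA)\simeq C^*(K,\FF)$.

As a space, $K$ is the product of its derived group $K'$ and some circles. Since $\Ba$ is symmetric monoidal, we may treat the factors separately. For a circle, the augmentation ideal of the cochain algebra is $\FF[-1]$, so the bar construction lies in degree $0$.

Let $K''\to K'$ be the connected covering whose fundamental group is the $\ell$-primary part of $\pi_1(K')$. Its deck group has order prime to $\ell$ and acts by translations, hence trivially on cohomology. So $C^*(K',\FF)\simeq C^*(K'',\FF)$, and the bar construction of this algebra is $C^*(\Omega K'',\FF)$. Each component of $\Omega K''$ is homotopy equivalent to the loop space of a simply connected compact group. By Bott \cite{Bt}, its integral homology is free and lies in even degrees.
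\end{proof}

\begin{proposition}\label{pure}
Suppose that $\cA\simeq\cB$ as $\EE_2$-algebras. Then
\begin{itemize}
\item[(1)] $\rH^n(H_\FF,S_j\otimes\FF)=0$ for all $n>0$ and all $j$;
\item[(2)] $\ell$ is not a torsion prime for $G$;
\item[(3)] $\cA$ is equivalent, as an $\EE_2$-algebra, to a polynomial algebra $R$ on generators of even degree with zero differential.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{aug}, the given equivalence can be made compatible with the augmentations. Thus $\Ba^2(\cB)\simeq\Ba^2(\cA)$, and by Lemma \ref{even} each summand $\Ba^2(\cB)_j$ has no odd cohomology.

We prove (1) by induction on $j$, the case $j=0$ being known. If it holds in weights less than $j$, Proposition \ref{survive} shows that $\rH^n(H_\FF,S_j\otimes\FF)=0$ for odd $n$. By Lemma \ref{odd}, the same holds for all $n>0$.

By (1), the natural map of $\EE_\infty$-algebras
$$
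R:=\bigoplus_j(S_j\otimes\FF)^{H_\FF}[-2j]\longrightarrow\cB
$$
is an equivalence. Hence $\rH^*(BK,\FF)\cong R$ lies in even degrees. Any $\ell$-torsion in $\rH^*(BK,\ZZ)$ would contribute to two consecutive degrees, so (2) holds. Then $R$ is polynomial by \S\ref{s2}, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Combine Lemma \ref{red} with Proposition \ref{pure}(2).
\end{proof}

\begin{remark}
This obstruction need not be visible in the Ext algebra of the unit. For $G=PGL_2=SO_3$ and $\ell=2$, we have $\hg\cong\mathfrak{g}^*$. So the ring $\rH^*(\cB)$ attached to $(\hat G,\Sym\hg)$ is the Hodge cohomology ring of $BSO_3$ over $\FF_2$. By \cite{To} it is isomorphic to $\rH^*(BK,\FF_2)=\FF_2[w_2,w_3]$.
\end{remark}

\section{The Action of Frobenius}\label{s6}

In this section we prove Theorem \ref{B}. We begin with the form of the non-formality of cyclic groups that we need.

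\begin{lemma}\label{cyclic}
Let $\Gamma$ be a cyclic group of order $N=\ell^a>1$. Let $E=\FF[\xi]/(\xi^2)$, with $\xi$ of degree $2d-1>0$ and zero differential. Then every map of $\EE_1$-algebras $E\to C^*(\Gamma,\FF)$ sends $\xi$ to zero in cohomology.
\end{lemma}

\begin{proof}
Suppose that some map does not. The algebra $C^*(\Gamma,\FF)$ is the derived endomorphism algebra of the trivial module over $\FF[\Gamma]\cong\FF[t]/(t^N)$. So the map induces an exact functor from perfect $E$-modules to the bounded derived category of $\FF[\Gamma]$. Let $\Theta$ be its composite with the projection to the stable module category. Then $\Theta(E)=\FF$. Also $\Theta(\xi)\neq0$, because Tate cohomology agrees with ordinary cohomology in positive degrees.

For $n\geq1$, let $P_n$ be the dg $E$-module with basis $e_1,\dots,e_n$, where
$$
\deg e_i=-2(d-1)(i-1),\qquad \partial e_i=\xi e_{i+1}\quad(i<n),\qquad \partial e_n=0.
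$$
We have $\partial^2=0$ since $\xi^2=0$. As $P_n=P_{n+1}/Ee_{n+1}$, there are exact triangles
$$
E[2(d-1)n]\longrightarrow P_{n+1}\longrightarrow P_n\xrightarrow{\ f_n\ }E[2(d-1)n+1].
$$
The restriction of $f_n$ to the submodule $Ee_n$ is a shift of $\pm\xi$. Hence $\Theta(f_n)\neq0$ for every $n$.

Put $J_n=\FF[t]/(t^n)$. We claim that $\Theta(P_n)\cong J_n$ for $1\leq n\leq N$. This is clear for $n=1$. Assume it for some $n<N$. In the stable module category we have $\FF[2]\cong\FF$, so $\Theta(f_n)$ is a nonzero element of $\Ext^1(J_n,\FF)$. This space is one-dimensional, and it is spanned by the extension $J_{n+1}$. Thus $\Theta(P_{n+1})\cong J_{n+1}$, which proves the claim.

The module $J_N$ is free, so $\Theta(P_N)=0$. This contradicts $\Theta(f_N)\neq0$.
\end{proof}

For an $\EE_1$-algebra $C$ with an automorphism $\varphi$, let $\HH(C,\varphi)$ be the Hochschild complex with coefficients in the bimodule $C$ twisted on one side by $\varphi$. This is a symmetric monoidal functor of the pair $(C,\varphi)$. So if $C$ is an $\EE_2$-algebra and $\varphi$ is an $\EE_2$-automorphism, then $\HH(C,\varphi)$ is an $\EE_1$-algebra. Up to equivalence it depends only on $C$ and the homotopy class of $\varphi$. If $C$ and $\varphi$ are $\EE_\infty$, it underlies the $\EE_\infty$-algebra $C\otimes_{C\otimes C}C$ which is the coequalizer of $\mathrm{id}$ and $\varphi$.

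Put $Q=q^{\ell-1}$, and let $N>1$ be the largest power of $\ell$ dividing $Q-1$. Let $\Gamma=\mu_N(k)$ and $\Fr_Q^*=(\Fr_q^*)^{\ell-1}$.

\begin{lemma}\label{detect}
In the setting of Theorem \ref{B}, assume that $\ell$ is not a torsion prime for $G$. Then there is a map of $\EE_\infty$-algebras
$$
\HH(\cA,\Fr_Q^*)\longrightarrow C^*(\Gamma,\FF)
$$
which is nonzero on cohomology in some odd positive degree.
\end{lemma}

\begin{proof}
We first find $d\in\{1,2\}$ prime to $\ell$, a $W$-invariant integral form $c$ of degree $d$ on $\mathbb{X}_\bullet$, and a coweight $\lambda$ such that $c(\lambda)$ is prime to $\ell$. If $G$ is not semisimple, take $d=1$ and let $c$ be a primitive element of $(\mathbb{X}^\bullet)^W$. Otherwise $\ell$ is odd. Take $d=2$, and let $c$ be a $W$-invariant integral quadratic form with coprime coefficients. Its reduction is a nonzero quadratic form over $\FF$, so it takes a nonzero value. In both cases $N$ is the largest power of $\ell$ dividing $Q^d-1$.

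By \eqref{inv} we may regard $c$ as a class in $\rH^{2d}(\cA_{\ZZ_\ell})$. Restriction to the torus shows that $\Fr_Q^*c=Q^dc$. Put $\cT=\HH(\cA_{\ZZ_\ell},\Fr_Q^*)$, formed over $\ZZ_\ell$. The image $\bar c$ of $c$ in $\rH^{2d}(\cT)$ satisfies $\bar c=Q^d\bar c$, and so $N\bar c=0$. Hence $\bar c$ is the image of a class $\tilde x$ under the connecting map
$$
\rH^{2d-1}(\cT\otimes\ZZ/N)\longrightarrow\rH^{2d}(\cT).
$$

The homomorphism $\lambda|_\Gamma:\Gamma\to\bar G$ is unchanged by composition with the $Q$-Frobenius, since $N$ divides $Q-1$. So the restriction map $\cA_{\ZZ_\ell}\to C^*(\Gamma,\ZZ_\ell)$ factors through an $\EE_\infty$-map $\rho:\cT\to C^*(\Gamma,\ZZ_\ell)$. We have $\rho(\bar c)=c(\lambda)y^d$, where $y$ is the first Chern class of the tautological character of $\Gamma$. This class generates $\rH^{2d}(\Gamma,\ZZ_\ell)\cong\ZZ/N$.

The periodic resolution of $\Gamma$ shows that the connecting map $\rH^{2d-1}(\Gamma,\ZZ/N)\to\rH^{2d}(\Gamma,\ZZ_\ell)$ is bijective, and that the reduction map $\rH^{2d-1}(\Gamma,\ZZ/N)\to\rH^{2d-1}(\Gamma,\FF)=\FF$ is onto. Therefore $\rho(\tilde x)$ is a generator and its reduction modulo $\ell$ is nonzero. Since $\cT\otimes\FF\simeq\HH(\cA,\Fr_Q^*)$, the map $\rho\otimes\FF$ has the required property.
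\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\Phi$ exists. By Lemma \ref{red} and Proposition \ref{pure}, the prime $\ell$ is not a torsion prime, and the pair $(\cA,\Fr_Q^*)$ is equivalent to $(R,\mathrm{id})$ as an $\EE_2$-algebra with an automorphism. Here $R=\FF[c_1,\dots,c_r]$, with the $c_i$ of even degree.

The Koszul complex of the elements $c_i\otimes1-1\otimes c_i$ is a commutative dg algebra and a semi-free resolution of $R$ over $R\otimes R$. Using it to compute the derived tensor product, we obtain equivalences of $\EE_1$-algebras
$$
\HH(\cA,\Fr_Q^*)\simeq\HH(R,\mathrm{id})\simeq R\otimes{\textstyle\bigwedge}(\xi_1,\dots,\xi_r),
$$
where the $\xi_i$ have odd degree and the differential is zero. Every homogeneous element of odd degree in the last algebra has square zero. So every odd cohomology class of $\HH(\cA,\Fr_Q^*)$ is the image of $\xi$ under an $\EE_1$-map from $\FF[\xi]/(\xi^2)$.

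Apply this to a class whose image under the map of Lemma \ref{detect} is nonzero. The composite $\FF[\xi]/(\xi^2)\to C^*(\Gamma,\FF)$ contradicts Lemma \ref{cyclic}.
\end{proof}

\section{Spin Groups}\label{s7}

In this last section $\ell=2$ and $G=\Spin(2r)$, where $r=4m+2\geq6$. We show that the two Ext algebras of the unit are different.

We recall Quillen's computation \cite{Qu}, in the case of $\Spin(8m+4)$. There is an isomorphism of graded rings
$$
\rH^*(BK,\FF_2)\cong\big(\FF_2[w_2,\dots,w_{2r}]/J\big)\otimes\FF_2[\zeta],
$$
where $J$ is generated by a homogeneous regular sequence of length $r$, and $\zeta$ has degree $2^r$. The first factor has Krull dimension $r-1$. Consequently,
\begin{equation}\label{dep}
\text{any $r$ classes of degree less than $2^r$ in $\rH^*(BK,\FF_2)$ are algebraically dependent.}
\end{equation}

\begin{lemma}\label{invariants}
Over $\ZZ$, the algebra $\Sym(\hg)^{\hat G}$ contains $r$ homogeneous elements of polynomial degree less than $2^{r-1}$ whose reductions in $\Sym(\hg\otimes\FF_2)$ are algebraically independent.
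\end{lemma}

\begin{proof}
Let $\mathfrak{g}$ be the Lie algebra of the split group $\Spin(2r)$ over $\ZZ$. The dual group $\hat G$ is its adjoint quotient. The invariant form for which the coroots have square length $2$ gives a perfect pairing $\mathfrak{g}\times\hg\to\ZZ$: it pairs opposite root spaces perfectly, and it pairs the coroot lattice perfectly with the coweight lattice of the adjoint group. So $\Sym(\hg)^{\hat G}$ is the ring of invariant integral polynomials on $\mathfrak{g}$. Restriction to the Cartan subalgebra maps it to $\Sym(\mathbb{X}^\bullet)$, where
$$
\mathbb{X}^\bullet=\ZZ x_1+\dots+\ZZ x_r+\ZZ\cdot\tfrac12(x_1+\dots+x_r).
$$

Let $\sigma_i$ be the $i$-th elementary symmetric function. Among the coefficients of the characteristic polynomial in the vector representation there are invariants $f_2,\dots,f_r$, with $f_i$ restricting to $\pm\sigma_i(x_1^2,\dots,x_r^2)$. Their degrees are at most $2r<2^{r-1}$.

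Since $r$ is even, the weights of a half-spin representation form $2^{r-2}$ pairs $\pm\gamma$. Choose one weight in each pair, and let $\eta$ be the product of the chosen weights (cf.\ \cite{BW}, \cite{To}). A reflection $s_\alpha$ sends $\eta$ to $\pm\eta$. If the sign were negative, $\alpha$ would divide $\eta$ over $\mathbb{Q}$, but no root is proportional to a spin weight. So $\eta$ is $W$-invariant. By Chevalley's restriction theorem it extends to an invariant polynomial $g$ on $\mathfrak{g}\otimes\mathbb{Q}$, of degree $2^{r-2}$. Up to sign, $g^2$ is the determinant in the half-spin representation, which is an integral polynomial. A polynomial ring over $\ZZ$ is integrally closed, so $g$ is integral.

It remains to check independence modulo $2$, and we may do so after restricting to $\Sym(\mathbb{X}^\bullet/2)$. The images $\bar x_i$ of the $x_i$ span a hyperplane $U\subset\mathbb{X}^\bullet/2$, and their sum is zero. Hence $\Sym(U)$, which has dimension $r-1$, is integral over the subring generated by the $r-1$ elements
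$$
\sigma_i(\bar x_1^2,\dots,\bar x_r^2),\qquad 2\leq i\leq r.
$$
These elements are therefore algebraically independent. No spin weight reduces into $U$. So if we write $\Sym(\mathbb{X}^\bullet/2)=\Sym(U)[z]$, the reduction of $\eta$ is monic of positive degree in $z$, and it is transcendental over $\Sym(U)$. Thus $f_2,\dots,f_r,g$ are as required.
\end{proof}

We can now prove Theorem \ref{C} in the following stronger form.

\begin{thm}
Let $G=\Spin(8m+4)$ with $m\geq1$, and let $\Lambda$ be $\ZZ_2$ or $\FF_2$. Then the Ext algebras of the unit objects of $\Sph_{G,\Lambda}$ and $\cP_\Lambda(\hat G,\Sym\hg)$ are not isomorphic as graded rings.
\end{thm}

\begin{proof}
By Lemma \ref{unit} and \eqref{comp}, these rings are $\rH^*(BK,\Lambda)$ and $\rH^*(\cB_\Lambda)$. The second contains $\Sym(\hg_\Lambda)^{\hat G_\Lambda}$, with polynomial degree $j$ placed in degree $2j$, as a subring and as an additive direct summand. An isomorphism would therefore give an embedding of graded rings
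$$
\Sym(\hg_\Lambda)^{\hat G_\Lambda}/2\hookrightarrow\rH^*(BK,\Lambda)/2\hookrightarrow\rH^*(BK,\FF_2).
$$
The invariants of Lemma \ref{invariants} are algebraically independent in the source, because their images in $\Sym(\hg\otimes\FF_2)$ are. They would give $r$ algebraically independent classes of degree less than $2^r$, contrary to \eqref{dep}.
\end{proof}

\end{document}
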